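\documentclass[aps,preprint,amsmath,amssymb,amsfonts]{revtex4}
\usepackage{bm}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\ath}{\operatorname{artanh}}

\begin{document}

\title{Kolmogorov relation without source terms for compressible
turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady turbulence of a compressible fluid in the limit of zero
viscosity. The dissipation rate is shown to be given by one two-point,
equal-time structure function of the third order, with no source terms. This
extends the 4/3- and 4/5-laws to flows of any Mach number in which vortices,
sound and shocks of finite strength are present together. The derivation
assumes that the fields are bounded and free of vacuum, that the third absolute
moment of their differences is at most linear in the distance, and that finite
jumps are locally planar.
\end{abstract}
\maketitle

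\section{Introduction}

The third moment of the velocity difference $\bm u=\bm v(\bm r)-\bm v(0)$ is
known exactly in incompressible turbulence \cite{Kolmogorov,Frisch}. In $d$
dimensions, for $r$ in the inertial interval,
\begin{equation}
\rho\langle u_lu^2\rangle=-\frac{4\epsilon r}{d},\qquad
\rho\langle u_l^3\rangle=-\frac{12\epsilon r}{d(d+2)},
\label{K41}
\end{equation}
where $u_l=\bm u\cdot\hat{\bm r}$, $\hat{\bm r}=\bm r/r$, and $\epsilon$ is the
dissipation per unit volume. At $d=3$ these are the 4/3- and 4/5-laws. They
determine the dissipation from a Galilean-invariant function of two
simultaneous measurements, cubic in their difference.

No relation of that form seems to be known for a general compressible flow. Let
a prime mark the second point, and put $\delta a=a'-a$, $\{a\}=(a+a')/2$.
Falkovich, Fouxon and Oz \cite{FFO} found for a barotropic fluid
\begin{equation}
\langle\rho v_j(\rho'v'_jv'_i+p'\delta_{ij})\rangle
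=\langle\rho\bm v\cdot\bm f\rangle\,r_i/d .
\label{FFO}
\end{equation}
The left side is not cubic in the differences. The right side contains the
input of the squared momentum, which is not an inviscid invariant, see
\cite{Wagner,BG}. Relations for the energy, beginning with that of Galtier and
Banerjee \cite{GB,BG}, have source terms in addition to a flux. A particularly
compact one, for an isothermal fluid, is \cite{Ferrand}
\begin{equation}
\nabla_{\bm r}\cdot\langle\{\rho\}u^2\bm u\rangle
-\tfrac12\langle(\rho\,\nabla'\!\cdot\bm v'+\rho'\,\nabla\!\cdot\bm v)u^2\rangle
=-4\epsilon .
\label{source}
\end{equation}
The source involves velocity derivatives and is not defined at an inviscid
shock. A pure flux form exists for the solenoidal momentum, but does not give
$\epsilon$ \cite{SB}. Point splitting of the kinetic energy leaves the pressure
work as a separate term \cite{ZS}. Coarse-graining gives constant fluxes and
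allows for shocks \cite{Aluie,ED,DE}, but these fluxes are functionals of the
whole field under the filter. Two-point analogs of (\ref{K41}) have been found
for weak shocks \cite{Lindborg} and for irrotational shallow water \cite{AML}.

Here we show that the source terms can be removed. Let $\tau=1/\rho$ and
\begin{equation}
\rho_*=\frac{2\rho\rho'}{\rho+\rho'},\qquad
U=\frac{p\tau+p'\tau'}{\tau+\tau'}-\frac1{\tau'-\tau}\int_\tau^{\tau'}p\,d\tau .
\label{U}
\end{equation}
The function $U$ is of the second order in $\delta\rho$. Under the assumptions
(H1)--(H3) below, we prove that as $r\to0$
\begin{eqnarray}
\langle u_l(\rho_*u^2+4U)\rangle&=&-\frac{4\epsilon r}{d}+o(r),
\label{main43}\\
\Big\langle\rho_*u_l^3+\frac{12}{d+2}\,Uu_l\Big\rangle
&=&-\frac{12\epsilon r}{d(d+2)}+o(r).
\label{main45}
\end{eqnarray}
The first relation holds for any barotropic fluid, and the second for
$p\propto\rho^\gamma$ with $\gamma\ge1$. In both, $\epsilon$ is the total
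dissipation, shocks included. We also obtain the corresponding laws for the
entropy production in an ideal gas.

\section{General relation}

Take a system of conservation laws in $d\ge2$ dimensions,
\begin{equation}
\partial_tq^a+\nabla_iF^a_i(q)=f^a .
\label{dyn}
\end{equation}
The viscosity has already been sent to zero, so (\ref{dyn}) holds in the sense
of distributions. Suppose that smooth unforced solutions conserve one more
density $E(q)$ with the current $\bm Q(q)$, that is,
\begin{equation}
dE=w_a\,dq^a,\qquad dQ_i=w_a\,dF^a_i .
\label{conj}
\end{equation}
All these functions of $q$ are smooth, and $w_a$ are the conjugate variables of
Godunov \cite{Godunov}. The joint statistics of $q$ and $f$ is stationary and
homogeneous. We do not need isotropy: averages of longitudinal components
include the average over the directions of $\bm r$. The mean input of $E$ is
$\epsilon=\langle w_af^a\rangle$, and in a steady state this is also the mean
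dissipation.

By a \emph{step} we mean a field that is constant on each side of a hyperplane
in space-time. Constant fields count as steps. Let $y$ denote a point of
space-time, and let $q_\ell(y)=q(\ell y)$ be the magnified field. Our
assumptions are the following.
\begin{enumerate}
\item[(H1)] The values of $q$ lie in a compact convex set $K$ of states, and
$f$ is bounded.
\item[(H2)] At equal times, $\langle|\delta q|^3\rangle\le Cr$.
\item[(H3)] Let $\beta_\ell$ be the distance in $L^1(|y|<1)$ from $q_\ell$ to
the steps with values in $K$. For each $\eta>0$, the probability of
$\beta_\ell>\eta$ is $o(\ell)$.
\end{enumerate}
The size of $K$, and with it the Mach number, is arbitrary. A higher power of
$r$ in (H2) would force $\epsilon=0$ \cite{DE}. The first two assumptions
already make the probability in (H3) at most of order $\ell$, which is the
chance of meeting a shock. Thus (H3) says that the finite jumps which occur
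that often are locally planar. By the Chebyshev inequality it holds if, after a
piecewise smooth field of shocks is subtracted, some absolute moment of the
space-time differences scales with an exponent above one.

With (H1) alone one gets a relation that involves a time lag. Relation
(\ref{FFO}) correlates a current with its own density, and we replace that
density by the conjugate variable. Put $F_0=q$, $Q_0=E$, and for two points of
space-time define
\begin{equation}
\Psi_\mu=\delta Q_\mu-\{w_a\}\delta F^a_\mu,\qquad\mu=0,\dots,d .
\end{equation}
This combination is familiar from entropy-conserving difference schemes
\cite{Tadmor}. By (\ref{conj}) it is the error of the trapezoidal rule for
$\int w_a\,dF_\mu^a$, so it is of the third order in $\delta q$. Homogeneity
gives
$2\langle\Psi_\mu\rangle=\langle w'_aF^a_\mu(q)-w_aF_\mu^a(q')\rangle$.
Differentiating with respect to the separation and using (\ref{dyn}) once at
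each point, we find
\begin{equation}
\partial_\mu\langle\Psi_\mu\rangle
=-\epsilon+\tfrac12\langle\delta w_a\,\delta f^a\rangle .
\label{spacetime}
\end{equation}
The last term vanishes with the separation. When $E$ is quadratic, $\Psi_0=0$.
In general $\partial_t\langle\Psi_0\rangle$ is as large as $\epsilon$, and an
equal-time relation requires a further argument.

We shall compare structure functions with the coarse-grained flux. Let the
overbar denote spatial convolution with a smooth radial kernel $\varphi\ge0$ of
compact support and unit integral. Filtering (\ref{dyn}) and multiplying by
$w_a(\bar q)$ gives the standard balance \cite{CET,DE,Bardos}
\begin{eqnarray}
&&\partial_tE(\bar q)+\nabla_i[Q_i(\bar q)+w_a(\bar q)R^a_i]
=w_a(\bar q)\bar f^a-\mathcal D,\label{balance}\\
&&\mathcal D=-R_i^a\nabla_iw_a(\bar q),\qquad
R^a_i=\overline{F_i^a(q)}-F_i^a(\bar q).\nonumber
\end{eqnarray}
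For a filter of width $\ell\le1$, (H1) and (H2) give
$\langle|q-\bar q|^3\rangle\le C\ell$ and
$\langle|\partial_t\bar q|^3\rangle\le C\ell^{-2}$. Choosing the width equal to
the time lag extends (H2) to differences in time, so that
\begin{equation}
\langle|q_\ell(y)-q_\ell(y')|^3\rangle\le C\ell\,|y-y'| .
\label{scaled}
\end{equation}
From now on $\varphi$ is fixed and acts on $q_\ell$, which solves (\ref{dyn})
with a force of order $\ell$. For a functional $X$ we write
$X_\ell=X[q_\ell]$. The average of (\ref{balance}) then reads
\begin{equation}
\ell^{-1}\langle\mathcal D_\ell\rangle=\epsilon+O(\ell^{1/3}).
\label{meanD}
\end{equation}

Let $X$ be a functional of the field at time zero in a spatial ball $B$. We call
it \emph{cubic} if it is Lipschitz in $L^1(B)$ and
$X=X^{(3)}+O(\int_B|q-\bar q|^4)$. Here $\bar q$ is taken at the origin, and
$X^{(3)}$ is a finite sum of integrals of monomials
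\begin{equation}
Y=g(\bar q)\prod_{j=1}^3[q^{a_j}(\bm y_j)-q^{a_j}(\bm y_j')].
\label{monomial}
\end{equation}
The weight $g$ is smooth. Each integral is over a signed measure on $B^6$ whose
variation has one-point marginals of bounded density. In particular,
$|X|\le C\int_B|q-\bar q|^3$. The flux $\mathcal D$ is cubic by Taylor's
formula. We call $X$ \emph{neutral} if, for each step that solves the unforced
system, the integral of $X$ over translations across the front is zero. We now
show that the mean of a neutral cubic functional is determined by the
linearized equations.

First we separate large and small oscillations. Fix a large integer $N$, put
$D=d+1$, and define
\[
A(z)=\int_{|y|,|y'|<3N}|q_\ell(z+y)-q_\ell(z+y')|^3\,dy\,dy',\qquad
G=\{z:A(z)>N^{-3}\}.
\]
By (\ref{scaled}), $\langle A\rangle\le C\ell N^{2D+1}$, so a given point
belongs to $G$ with probability at most $C_N\ell$. Let $\chi$ be a smooth radial
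probability density in the unit ball of space-time, and set
\[
\chi_N(y)=N^{-D}\chi(y/N),\qquad\theta=1-\chi_N*1_G .
\]
Then $0\le\theta\le1$, and the first derivatives of $\theta$ are at most $C/N$.
The part selected by $\theta$ carries no fourth moment:
\begin{equation}
\lim_{N\to\infty}\limsup_{\ell\to0}\,
\ell^{-1}\langle\theta(0)|q_\ell(y)-q_\ell(y')|^4\rangle=0 .
\label{quartic}
\end{equation}
Indeed, replace $q_\ell$ in (\ref{quartic}) by its average over balls of radius
$\kappa<1$. By (H1) and (\ref{scaled}), the fourth moment of the error is at
most $C\kappa\ell$. The averaged difference has the third moment $O(\ell)$. If
$\theta(0)>0$, then $A(z)\le N^{-3}$ at some $|z|<N$, and the averaged
difference is at most $C_\kappa/N$. Hence the limit is at most $C\kappa$, and
$\kappa$ is arbitrary. By the H\"older inequality, every product of four
differences is negligible in the same sense. By (\ref{scaled}) and dominated
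convergence, this remains true after integration against rapidly decaying
kernels.

The remaining part does not contribute to a neutral $X$. Consider first a step
solution with the jump $J$. On its translates, $X$ is a function of the distance
to the front. That function has bounded support, zero integral and size at most
$C|J|^3$, so that $|\chi_N*X|\le C|J|^3N^{-2}$. The convolution vanishes unless
the front passes within $2N$ of the base point, and in that case
$|J|^3N^{2D}\le CA$. Thus for all step solutions
\begin{equation}
|\chi_N*X|\le CN^{-2D-2}A .
\label{stepbound}
\end{equation}
Both sides are bounded and Lipschitz in $L^1(|y|<3N)$. The steps form a compact
set in that space, and a limit of solutions whose forces tend to zero solves the
unforced system. So for small $\ell$, a field $q_\ell$ that is close enough to a
step is within a prescribed distance $\eta$ of a step \emph{solution}. By (H3),
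this fails only with probability $o(\ell)$. Homogeneity and (\ref{stepbound})
now give
\begin{equation}
|\langle(1-\theta)X_\ell\rangle|=|\langle1_G\,(\chi_N*X_\ell)\rangle|
\le C\ell/N+C_N\eta\,\ell+o(\ell),
\label{large}
\end{equation}
where $\eta>0$ is arbitrary and $C$ does not depend on $N$.

For the monomials (\ref{monomial}) define the small-amplitude average
\[
\br{Y}=\lim_{N\to\infty}\lim_{\ell\to0}\ell^{-1}\langle\theta Y_\ell\rangle .
\]
The quantities on the right are bounded by
$C\max|g|\prod|\bm y_j-\bm y_j'|^{1/3}$, and are equicontinuous in $g$ and in
the points. By the diagonal argument, any sequence $\ell\to0$ has a subsequence
along which all these limits exist, with $N$ also running along a subsequence.
Our final formulas will be the same for all subsequences, and so will hold as
$\ell\to0$. By (\ref{quartic}), the choice of the filter inside $g(\bar q)$ is
immaterial. From (\ref{quartic}) and (\ref{large}),
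\begin{equation}
\lim\ell^{-1}\langle X_\ell\rangle=\br{X^{(3)}}
\quad\text{for every neutral cubic }X .
\label{reduction}
\end{equation}

The new average is homogeneous. A common shift of the points in $Y$ is
equivalent to a shift of $\theta g(\bar q)$, which changes $\theta$ by $O(1/N)$
and $g$ by a fourth difference. It is also steady under the linearized
dynamics. To see that, replace each difference in $Y$ by
$q(\phi)=\int\phi\,q_\ell\,d\bm y$, where $\phi$ is a Schwartz function with
zero integral. Then
\[
\partial_tq(\phi)=\frac{\partial F_i}{\partial q}(\bar q)\,q(\nabla_i\phi)
+O\Big(\int|\nabla\phi|\,|q_\ell-\bar q|^2\Big)+O(\ell).
\]
In the identity $\ell^{-1}\langle\partial_t(\theta Y_\ell)\rangle=0$, the
derivative of $\theta$ contributes $O(1/N)$ and the force $O(\ell^{2/3})$. The
derivative of $g$ and the quadratic remainder produce four differences. What
remains is
\begin{equation}
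\br{\partial_t^{\rm lin}Y}=0,\qquad
\partial_t^{\rm lin}q=-\frac{\partial F_i}{\partial q}(\bar q)\nabla_iq ,
\label{linear}
\end{equation}
for every weight $g$, with $\bar q$ held fixed in the differentiation. This is a
statistical counterpart of trilinear compensated compactness \cite{JMR}.

Finally, let $\bm\Phi(q,q')$ be smooth, antisymmetric and of the third order in
$\delta q$. For a smooth radial $\psi$ of compact support consider, in the
manner of \cite{DR}, the cubic functional
\[
I_\psi[\bm\Phi]=\int\varphi(\bm y)\,\nabla\psi(\bm r)\cdot
\bm\Phi\big(q(\bm y),q(\bm y+\bm r)\big)\,d\bm y\,d\bm r .
\]
Take a step solution whose front has the normal $\bm n$, pointing to the primed
state, and the speed $V$. Two points at the separation $\bm r$ straddle the
front in a layer of width $|\bm n\cdot\bm r|$. Therefore the integral of
$I_\psi[\bm\Phi]$ across the front is
$\int(\bm n\cdot\bm r)\nabla\psi\cdot\bm\Phi\,d\bm r
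=-\bm n\cdot\bm\Phi\int\psi$.
By (\ref{balance}), the integral of $\mathcal D$ is
$V\delta E-\bm n\cdot\delta\bm Q$. Suppose then that
\begin{eqnarray}
&&\bm n\cdot\bm\Phi=\bm n\cdot\delta\bm Q-V\delta E
\quad\text{on step solutions},\label{condA}\\
&&\br{\mathcal D^{(3)}-I^{(3)}_{\varphi*\varphi}[\bm\Phi]}=0
\quad\text{for every }\varphi .\label{condB}
\end{eqnarray}
The difference $\mathcal D-I_{\varphi*\varphi}[\bm\Phi]$ is neutral by
(\ref{condA}), and its mean is $o(\ell)$ by (\ref{reduction}) and
(\ref{condB}).

Since $|\partial\bm\Phi/\partial q'|\le C|\delta q|^2$, the functions
$\ell^{-1}\langle\Phi_l(\ell\bm r)\rangle$ are locally equicontinuous in $r$ and
bounded by $Cr$. By (\ref{meanD}), each of their limits $S(r)$ satisfies
$\int S\,\hat{\bm r}\cdot\nabla\psi\,d\bm r=\epsilon\int\psi$ for
$\psi=\varphi*\varphi$. Polarization extends this to
$\psi=\varphi_1*\varphi_2$. Shrinking $\varphi_2$ to a point extends it to all
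radial test functions. So $\nabla\cdot(S\hat{\bm r})=-\epsilon$, and we arrive
at the general equal-time relation
\begin{equation}
\langle\Phi_l\rangle=-\frac{\epsilon r}{d}+o(r).
\label{general}
\end{equation}

\section{Particular cases}

For a barotropic fluid, $q=(\rho,\rho\bm v)$, $E=\rho(v^2/2+e)$ and
$\bm Q=(E+p)\bm v$, where $de=-p\,d\tau$. The force acts on the momentum, so
$\epsilon=\langle\bm v\cdot\bm f\rangle$. The states in $K$ have $\rho>0$ and
$c^2=dp/d\rho>0$. With the enthalpy $h=e+p\tau$ one has $w=(h-v^2/2,\bm v)$, and
(\ref{spacetime}) holds with
\[
\Psi_0=\tfrac14u^2\delta\rho+\{\rho\}\delta h-\delta p,\qquad
\bm\Psi=\{\bm v\}\Psi_0+\tfrac14(\{\rho\}u^2+\delta\rho\,\delta h)\,\bm u .
\]

To use the equal-time relation we need a way of checking (\ref{condB}). We
include the specific entropy $s$, which is to be omitted in the barotropic case.
Let $\sigma=p/(\rho c)$, where the coefficient $\rho c$ is taken at the state
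$\bar q$, like all coefficients in the cubic parts below. Up to higher orders,
$\bm u$, $\delta\sigma$ and $\delta s$ are linear combinations of $\delta q$,
and the coefficients can be absorbed into the weight $g$. In (\ref{linear}), the
advection by the local velocity drops out by homogeneity, and the factor $c$ is
also absorbed into $g$. Thus the triple correlations, with any weight, are
steady under
\begin{equation}
\partial_t\bm v=-\nabla\sigma,\qquad\partial_t\sigma=-\nabla\cdot\bm v,\qquad
\partial_ts=0 .
\label{acoustic}
\end{equation}
This system has the sound modes $(\bm v,\sigma,s)=(\pm\hat{\bm k},1,0)$ with the
frequencies $\pm k$, and the vortical and entropy modes with zero frequency
\cite{Kovasznay}.

Let $M$ be a cubic form in the differences of $(\bm v,\sigma,s)$, with constant
coefficients. Suppose that it is invariant under rotations and reflections and
odd under $\bm v\to-\bm v$. Suppose also that its symmetrized Fourier symbol
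$\hat M$, on the plane $\bm k_1+\bm k_2+\bm k_3=0$, is a polynomial in the
$\bm k_j$ whose coefficients are smooth functions of the lengths $k_j>0$. All
the forms below have these properties, being built from radial filters,
derivatives and angular averages of two-point products. We claim that
$\br{gM}=0$ for every $g$, provided that the spatial mean of $M$ vanishes on the
trigonometric polynomials of two kinds:
\begin{enumerate}
\item[(V)] incompressible fields, $\nabla\cdot\bm v=0$, $\sigma=0$, with any $s$;
\item[(S)] plane sound waves, $\sigma=\sigma(\bm e\cdot\bm y)$,
$\bm v=\bm e\sigma$, $s=0$, with a unit vector $\bm e$.
\end{enumerate}

For the proof, filter the fields with the multiplier $P(k/n)-P(nk)$, where $P$
is smooth, has compact support and equals one near zero. By (\ref{scaled}), a
difference over a bounded distance changes by $O(n^{-1/3})$ in the norm
$\ell^{-1/3}\langle|\cdot|^3\rangle^{1/3}$. So it suffices to treat a fixed $n$.
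The triple correlation is then a bounded smooth function. Its Fourier transform
is a distribution on the plane $\sum\bm k_j=0$, with compact support away from
$\bm k_j=0$, and $\br{gM}$ is its pairing with $\hat M$. Decompose it into the
modes $\alpha_j\in\{+,-,0\}$. By (\ref{acoustic}), each component is annihilated
by $\Omega=\sum\alpha_jk_j$. It is therefore enough to show that each component
of $\hat M$ is a smooth multiple of $\Omega$. This is automatic when $\Omega$
has no zeros. Up to permutations and a common sign, three cases remain.

For $(0,0,0)$ the symbol vanishes identically, by polarization of the condition
on (V).

For $(+,+,-)$ the symbol is a scalar invariant. The products
$\bm k_i\cdot\bm k_j$ are polynomials in the lengths, so it is a smooth function
of $k_1,k_2,k_3$. On the plane $k_3=k_1+k_2$ the wave vectors are collinear, and
the three modes belong to one wave of the kind (S). The symbol vanishes there,
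and hence is divisible by $k_1+k_2-k_3$.

The case $(+,-,0)$ describes the scattering of sound by vortices and entropy
spots. Here $\Omega=k_1-k_2$ has a nonzero gradient, so we only need
$\hat M=0$ at $k_1=k_2$. Apply the orthogonal map that fixes $\bm k_3$ and
reverses all directions perpendicular to it. It interchanges $\bm k_1$ and
$\bm k_2$ and reverses the velocity of the third mode. Then reverse all
velocities, which restores the third mode and interchanges the signs $\pm$. The
result is the original triad with its first two members permuted. Since $M$ is
odd in $\bm v$, we get $\hat M=-\hat M$. This proves the claim.

The claim also applies to a finite sum $\sum g_m(\bar q)M_m$ of forms with the
above symmetries, if its mean vanishes on (V) and (S) for each value of
$\bar q$. One expands it in a basis of those combinations of the $M_m$ that have
this property. To compute the means we need one identity. Let $\simeq$ denote
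equality of spatial means. For any scalar $b$, expanding the differences gives
\begin{equation}
I_\psi[\bm u\,(\delta b)^2]\simeq
-4b\,\bm v\cdot\nabla(\psi*b)-2b^2\,\nabla\cdot(\psi*\bm v).
\label{identity}
\end{equation}
Put $\psi=\varphi*\varphi$ and $\mathsf t(a,b)=\overline{ab}-\bar a\bar b$. It
follows that
\begin{eqnarray}
-\nabla\bar b\cdot\mathsf t(b,\bm v)&\simeq&
\tfrac14I_\psi[\bm u\,(\delta b)^2]\quad\text{on (V)},\label{onV}\\
-(\nabla\cdot\bar{\bm v})\,\mathsf t(\sigma,\sigma)&\simeq&
\tfrac16I_\psi[\bm u\,(\delta\sigma)^2]\quad\text{on (S)}.\label{onS}
\end{eqnarray}

We return to the barotropic fluid and choose $\bm\Phi=\bm uW$ with
\begin{equation}
W=\tfrac14\rho_*(u^2+\delta p\,\delta\tau)+\Pi,\qquad
\Pi=\{p\}+\frac{\delta e}{\delta\tau}.
\label{W}
\end{equation}
Since $\rho_*=1/\{\tau\}$ and $\{p\tau\}=\{p\}\{\tau\}+\delta p\,\delta\tau/4$,
this is the same as $W=\rho_*u^2/4+U$. On a step solution with the mass flux
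$m=\rho(v_n-V)$, the jump conditions are $u_n=m\,\delta\tau$ and
$m\bm u+\bm n\,\delta p=0$. They give
\begin{equation}
\bm n\cdot\delta\bm Q-V\delta E=m\,\delta(v^2/2+e)+\delta(pv_n)
=m\,\delta e+\{p\}u_n=u_n\Pi .
\label{jump}
\end{equation}
This is the classical loss at a shock, see \cite{Inversi} for its form on the
jump set of a weak solution. If $m\ne0$, then $u^2+\delta p\,\delta\tau=0$. If
$m=0$, then $u_n=0$. In both cases (\ref{condA}) holds.

Let the tilde mark quantities computed from the filtered densities, so that
$\tilde{\bm v}=\overline{\rho\bm v}/\bar\rho$. Let
$\bm v''=\bm v-\tilde{\bm v}$, with $\tilde{\bm v}$ held fixed under the filter.
Then
\[
\mathcal D=-R_{ij}\nabla_i\tilde v_j,\qquad
R_{ij}=\overline{\rho v_i''v_j''}+(\bar p-\tilde p)\delta_{ij}.
\]
In terms of $\Gamma=1+d\ln c/d\ln\rho$, one has
$d^2p/d\rho^2=2(\Gamma-1)c^2/\rho$ and $d^2p/d\tau^2=2\Gamma\rho^3c^2$. To the
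leading order $\Pi=(d^2p/d\tau^2)(\delta\tau)^2/12$, and therefore
\begin{eqnarray}
\mathcal D^{(3)}&=&-\rho\,\mathsf t(v_i,v_j)\nabla_i\bar v_j
-\rho(\Gamma-1)\,\mathsf t(\sigma,\sigma)\nabla\cdot\bar{\bm v},\nonumber\\
\bm\Phi^{(3)}&=&\rho\,\bm u\left[\frac{u^2-(\delta\sigma)^2}4
+\frac{\Gamma(\delta\sigma)^2}6\right].\label{cubicbar}
\end{eqnarray}
By (\ref{onV}), both $\mathcal D^{(3)}$ and $I_\psi[\bm\Phi^{(3)}]$ have on (V)
the mean of $\rho I_\psi[\bm uu^2]/4$. By (\ref{onS}), both have on (S) the mean
of $\rho\Gamma I_\psi[\bm u(\delta\sigma)^2]/6$. So (\ref{condB}) holds, and
(\ref{general}) is the 4/3-law (\ref{main43}).

Our second case is the ideal gas with $p=(\gamma-1)\rho e$, $e=c_vT$ and
$c_p=\gamma c_v$, where $\gamma>1$. The energy density is now one of the $q^a$,
the states in $K$ have $\rho,T>0$, and $f$ includes the cooling needed for a
steady state. We take $E=-\rho s$ and $\bm Q=-\rho s\bm v$. The mean
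$\langle w_af^a\rangle$ is then the entropy production, which we denote by
$\epsilon_s$. Put
\[
\xi=\frac{\delta p}{p+p'},\qquad\xi_\rho=\frac{\delta\rho}{\rho+\rho'},\qquad
\Lambda(\xi)=\frac{\ath\xi-\gamma\ath(\xi/\gamma)}{\xi},
\]
and choose $\bm\Phi=\bm uW_s$ with
\begin{equation}
W_s=\frac{\rho_*u^2}{4\{T\}}+U_s,\qquad
U_s=\frac{\rho_*\,\delta p\,\delta\tau}{4\{T\}}
+\rho_*c_p\left[(\xi/\gamma-\xi_\rho)^2+\Lambda(\xi)\right].
\label{Ws}
\end{equation}
Condition (\ref{condA}) reads $u_nW_s=-m\,\delta s$, and both sides vanish if
$m=0$. If $m\ne0$, we have $u^2+\delta p\,\delta\tau=0$ as before, and the
Hugoniot relation $\delta e+\{p\}\delta\tau=0$ means $\xi_\rho=\xi/\gamma$.
Hence $W_s=\rho_*c_p\Lambda$ and $\rho_*u_n=-2m\xi/\gamma$, while
$\delta s=c_v\,\delta\ln(p\rho^{-\gamma})=2c_v\xi\Lambda$. This verifies
(\ref{condA}).

The variables conjugate to momentum and energy are $\bm v/T$ and $-1/T$. The
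energy component of $R_i$ is $R_{ij}\tilde v_j+H_i$, where
$\bm H=\overline{\rho\bm v''(c_pT+|\bm v''|^2/2)}$. Also
$\bar p-\tilde p=-(\gamma-1)\overline{\rho|\bm v''|^2}/2$. Thus, as in
\cite{ED},
\[
\mathcal D=-\tilde T^{-1}R_{ij}\nabla_i\tilde v_j
-\tilde T^{-2}\bm H\cdot\nabla\tilde T .
\]
To the leading order, $\delta T/T$ is the difference of
$\vartheta=s/c_p+(\gamma-1)\sigma/c$, while $\xi=\gamma\,\delta\sigma/(2c)$ and
$\Lambda=(1-\gamma^{-2})\xi^2/3$. With $c^2=(\gamma-1)c_pT$ and
$\Gamma=(\gamma+1)/2$ we obtain
\begin{eqnarray}
\mathcal D^{(3)}&=&-\frac\rho T\Big[\mathsf t(v_i,v_j)\nabla_i\bar v_j
-\frac{\gamma-1}2\mathsf t(v_i,v_i)\nabla\cdot\bar{\bm v}\Big]
-\rho c_p\,\mathsf t(\vartheta,\bm v)\cdot\nabla\bar\vartheta,\nonumber\\
\bm\Phi^{(3)}&=&\frac{\rho\bm u}T\Big[\frac{u^2-(\delta\sigma)^2}4
+\frac{\Gamma(\delta\sigma)^2}6+\frac{c\,\delta\sigma\,\delta s}{4c_p}\Big]
+\frac{\rho\bm u(\delta s)^2}{4c_p}.\label{cubicgas}
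\end{eqnarray}
On (V) the means agree by (\ref{onV}) with $b=v_j$ and $b=s$. On (S), the three
terms of $\mathcal D^{(3)}$ are
$-(\rho/T)\mathsf t(\sigma,\sigma)\nabla\cdot\bar{\bm v}$ multiplied by $1$,
$-(\gamma-1)/2$ and $\gamma-1$. These numbers add up to $\Gamma$, so the means
agree by (\ref{onS}). We have thus obtained
\begin{equation}
\Big\langle u_l\Big(\frac{\rho_*u^2}{\{T\}}+4U_s\Big)\Big\rangle
=-\frac{4\epsilon_sr}d+o(r).
\label{gas43}
\end{equation}

Let us now pass to the longitudinal moment. The usual derivation of the 4/5-law
from the 4/3-law relies on incompressibility. We shall use instead the fact that
vortices, entropy and sound each carry a constant flux. Consider either the
ideal gas or $p\propto\rho^\gamma$, so that $\Gamma=(\gamma+1)/2$ is constant.
Let $g=\rho/T$ in the first case and $g=\rho$ in the second. Define the
angle-averaged functions of $r$
\[
S_l=\br{gu_l^3},\quad S_u=\br{gu_lu^2},\quad
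S_\sigma=\br{gu_l(\delta\sigma)^2},\quad S_s=\br{\rho u_l(\delta s)^2}.
\]
They are continuous and bounded by $Cr$. We first show that the last three are
linear in $r$.

With $D_t=\partial_t+\tilde{\bm v}\cdot\nabla$, the unforced filtered equations
are
\[
D_t\bar\rho=-\bar\rho\,\nabla\cdot\tilde{\bm v},\quad
\bar\rho D_t\tilde v_j=-\nabla_j\tilde p-\nabla_iR_{ij},\quad
\bar\rho\tilde TD_t\tilde s=-\nabla\cdot\bm H-R_{ij}\nabla_i\tilde v_j .
\]
Let $\omega_{ij}=\nabla_i\tilde v_j-\nabla_j\tilde v_i$, and let $Z$ be either
$g(\bar q)\omega_{ij}\omega_{ij}/4$ or $\bar\rho|\nabla\tilde s|^2/2$. Define
$X=\partial_tZ+\nabla\cdot(Z\tilde{\bm v})$, with the time derivatives
eliminated by these equations. Both $D_t\omega_{ij}$ and $D_t\nabla\tilde s$ are
of the second order in the differences, so $X$ is cubic. It is neutral, being
the space-time divergence of a current that vanishes away from the front. By
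stationarity, its mean is balanced by the force terms. These contain the factor
$\ell$ and at least one difference, so $\langle X_\ell\rangle=O(\ell^{4/3})$.
Hence $\br{X^{(3)}}=0$ by (\ref{reduction}).

The form $X^{(3)}$ is isotropic and odd in $\bm v$. It vanishes on (S), since
each of its terms contains $\omega_{ij}$ or $\nabla\bar s$. On (V), the
dilatation, the baroclinic term and the isotropic part of $R_{ij}$ drop out, and
$\bm H=\rho T\,\mathsf t(s,\bm v)$ to the leading order. We are left with the
incompressible equations, $\partial_t\bar s=-\nabla\cdot\overline{s\bm v}$ and
the curl of $\partial_t\bar v_j=-\nabla\cdot\overline{v_j\bm v}$. Integrating by
parts and using (\ref{identity}), we find in the two cases
\[
X^{(3)}\simeq g\,\Delta\bar v_j\,\nabla\cdot\overline{v_j\bm v}
\simeq\frac g4I_{\Delta\psi}[\bm uu^2],\qquad
X^{(3)}\simeq\rho\,\Delta\bar s\,\nabla\cdot\overline{s\bm v}
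\simeq\frac\rho4I_{\Delta\psi}[\bm u(\delta s)^2].
\]
Replace $u^2$ here by $u^2-(\delta\sigma)^2$. Then the left and right members
have equal means on both (V) and (S). By the claim,
\begin{equation}
\int S\,\hat{\bm r}\cdot\nabla\Delta\psi\,d\bm r=0
\label{harmonic}
\end{equation}
for $S=S_u-S_\sigma$ and for $S=S_s$.

The functional $I_{\Delta\psi}[\bm\Phi]$ is also neutral, because
$\int\Delta\psi=0$, and its mean is $o(\ell)$ by (\ref{general}). Its cubic part
is given by (\ref{cubicbar}) or (\ref{cubicgas}). The term with
$\delta\sigma\,\delta s$ vanishes on (V) and (S) and can be dropped. Since
$\Gamma$ is a nonzero constant, (\ref{harmonic}) follows for $S=S_\sigma$ too.
As before, (\ref{harmonic}) extends to all radial $\psi$. It says that
$\nabla\cdot(S\hat{\bm r})$ is a radial harmonic function in the whole space,
that is, a constant. Thus $S_u$, $S_\sigma$ and $S_s$ are proportional to $r$.

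Next we need the kinematic relation
\begin{equation}
(r\partial_r+d+1)S_l=3S_u+(r\partial_r-1)S_\sigma .
\label{kinematic}
\end{equation}
After integration against a test function of $r>0$, the claim reduces it to the
same relation for the spatial means on (V) and (S). On (V) it is the
K\'arm\'an--Howarth relation \cite{LL}. Indeed, the mean of $v_iv_jv_k'$,
averaged over rotations and reflections, has the form
$a_1\delta_{ij}\hat r_k+a_2(\delta_{ik}\hat r_j+\delta_{jk}\hat r_i)
+a_3\hat r_i\hat r_j\hat r_k$. Incompressibility and regularity give
$2a_2=-(r\partial_r+d-1)a_1$ and $a_3=-d\,a_1-2a_2$. Then $S_l=-6(d-1)a_1$,
$S_u=4(d-1)(a_2-a_1)$ and $S_\sigma=0$, which satisfy (\ref{kinematic}).

On (S), let $x=\bm e\cdot\hat{\bm r}$, and let $F(rx)$ be the mean of
$(\delta\sigma)^3$. Then $S_u=S_\sigma$ and $S_l$ are the angular averages of
$xF$ and $x^3F$. Integration by parts with the angular weight
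$(1-x^2)^{(d-3)/2}$ shows that $(1-x^2)\partial_x(x^2F)$ and $(d-1)x^3F$ have
equal averages. That is, $(r\partial_r+2)(S_u-S_l)=(d-1)S_l$, which is
(\ref{kinematic}).

For linear $S_u$ and $S_\sigma$, the only solution of (\ref{kinematic}) bounded
at the origin is $S_l=3S_u/(d+2)$. The same ratio holds for any step, since the
angular average of
$(\bm n\cdot\hat{\bm r})[u_l^3-3u_lu^2/(d+2)]$ is zero for a constant $\bm u$.
Let $g_*=\rho_*/\{T\}$ for the ideal gas and $g_*=\rho_*$ otherwise. The
integral of $g_*[u_l^3-3u_lu^2/(d+2)]$ against $\varphi(\bm y)\psi(r)$ is then a
neutral functional for every radial $\psi$. By (\ref{reduction}) its mean is
$o(\ell)$, and equicontinuity removes the integration:
\begin{equation}
\langle g_*u_l^3\rangle=\frac3{d+2}\langle g_*u_lu^2\rangle+o(r).
\label{ratio}
\end{equation}
Together with (\ref{main43}), this proves the 4/5-law (\ref{main45}). Together
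with (\ref{gas43}), it gives for the ideal gas
\begin{equation}
\Big\langle\frac{\rho_*u_l^3}{\{T\}}+\frac{12}{d+2}\,U_su_l\Big\rangle
=-\frac{12\epsilon_sr}{d(d+2)}+o(r).
\label{gas45}
\end{equation}

Two equations of state give especially short formulas. For an isothermal fluid
in three dimensions, (\ref{main45}) becomes
\begin{equation}
\Big\langle\rho_*u_l^3+\frac{12}5c^2u_l
\Big(\rho_*-\rho\rho'\,\frac{\ln(\rho'/\rho)}{\rho'-\rho}\Big)\Big\rangle
=-\frac45\,\epsilon r+o(r).
\end{equation}
For $p\propto\rho^2$ the function $U$ vanishes identically. So in shallow water,
where $d=2$ and $\rho$ is the depth,
\begin{equation}
\Big\langle\frac{2\rho\rho'}{\rho+\rho'}\,u_l^3\Big\rangle
=-\frac32\,\epsilon r+o(r)
\end{equation}
for flows with vorticity and with hydraulic jumps of any height.

At constant density, (\ref{main43}) and (\ref{main45}) turn into (\ref{K41}). If
only weak shocks contribute, then $W_s=\Gamma\rho u^2/(6T)$ to the leading
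order. At $d=3$, (\ref{gas43}) and (\ref{ratio}) then give
$\rho\langle u_l^3\rangle=-12T\epsilon_sr/[5(\gamma+1)]$, in agreement with
\cite{Lindborg}. For weak isothermal shocks $W=\rho u^2/6$, so the flux term of
(\ref{source}), taken alone, overestimates their dissipation by the factor
$3/2$ however small $r$ is. The term $U$ corrects this.

We finish with the limits of validity. The viscosity is sent to zero first, and
then $r\to0$ at a fixed Mach number. We have no rate for the remainder $o(r)$.
In a supersonic flow we expect, but have not proved, that it becomes small below
the sonic scale. The assumptions are compatible with $\epsilon>0$. An example is
a randomly shifted steady periodic flow with one planar shock per period, whose
smooth part is maintained by a bounded force. We have not derived (H1)--(H3)
from the Navier-Stokes equations, and they are stronger than what is needed at
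constant density \cite{DR,Novack}. Assumption (H3) enters only through
(\ref{large}). We do not know whether it can be dropped from the equal-time
laws, while (\ref{spacetime}) needs neither (H2) nor (H3).

In summary, relations (\ref{main43}), (\ref{main45}), (\ref{gas43}) and
(\ref{gas45}) express the total dissipation in compressible turbulence through a
single third-order structure function.

\end{document}
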